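# Global geometry of escape and transition dynamics under dissipative and gyroscopic forces in any number of degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ships capsize and arches snap through by passing an index-1 saddle of the potential energy. Among the initial conditions of energy $h$ above the saddle, those that end on its two sides are separated by a boundary $\partial\mathcal T_h$. With damping, this boundary has been found to be an ellipsoid in linearized examples with two or three degrees of freedom, and in computations for a nonlinear arch. This paper determines its topology for any number $N\ge2$ of degrees of freedom and at every energy. In the linearized system, the sign of one number decides whether it is an ellipsoid, a cylinder or a hyperboloid. In the nonlinear system, with any strictly dissipative force, it is a sphere $S^{2N-2}$ exactly when $h$ is below a breakup energy $h^*$, and a punctured sphere otherwise. This includes quadratic damping, for which the linearization predicts a cylinder. We bound $h^*$ above and below using the potential alone. The bounds give $h^*$ exactly for an arch with any number of modes, and $h^*=\infty$ for a ship in roll and pitch.

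## 1. Introduction

Many failures and many useful motions in mechanics are escapes from a potential well. Buckled structures snap through [4], ships capsize [5], comets move between the realms of the Sun and a planet [6], and molecules rearrange [7]. In each case the lowest route out of the well passes an index-1 saddle. One would like to tell from the initial condition on which side of the saddle the motion will end.

With one degree of freedom and no damping, the energy decides whether the barrier can be crossed. With more degrees of freedom, the same energy surface contains both transit and non-transit orbits. In conservative systems they are separated by cylindrical invariant manifolds, known as transition tubes [6–8].

Dissipation changes this geometry. Zhong and Ross [1] linearized several systems with two degrees of freedom and found that the tube closes into a transition ellipsoid. They conjectured a sphere $S^{2N-2}$ for $N$ degrees of freedom, and appealed to the stable manifold theorem for the nonlinear case. They later computed the global boundary numerically for a two-mode arch [2], and confirmed the conjecture for a linearized spring-mass system with three uncoupled modes [3]. Stable manifolds have also been used as capsize criteria under forcing [9,10]. Basin boundaries under quadratic drag have been studied in one degree of freedom [11].

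These results leave three gaps. The stable manifold theorem is local, so it does not say up to which energy the sphere exists. It does not give the boundary when the damping is quadratic, because the linearization is then conservative. Finally, external damping of a rotating system can supply energy in the rotating frame, and it is not clear that the ellipsoid survives.

In this paper we address all three, for every $N\ge2$.

1. We classify the boundary of the linearized system under damping, gyroscopic and circulatory forces (Theorem 1). This proves the conjecture of [1] for passive damping, under a necessary and sufficient condition. It also shows that external damping can open the ellipsoid into a hyperboloid.
2. We determine the boundary of the nonlinear system at every energy, without assuming that the saddle is hyperbolic (Theorem 2).
3. We give bounds on the breakup energy that are independent of the damping and gyroscopic forces. The lower bound is optimal (Theorem 3).
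4. We find the length of the boundary when the damping has no linear part (Theorem 4).

Several of the tools are classical. The left unstable eigenvector is the reaction coordinate of Kramers–Langer theory [12], and the count of unstable eigenvalues is of Kelvin–Tait–Chetaev type [13]. Carrying a small sphere along a flow, and intersecting it with loops, are devices of Morse theory [14]. Wilson [15] showed that level sets of Lyapunov functions are homotopy spheres. Basin boundaries were described as unions of stable manifolds in [16], and generic strongly damped mechanical systems were studied in [17]. Those two works assume or obtain hyperbolicity and transversality, neither of which is needed here.

## 2. Transition region for the linearized system

### 2.1. Boundary of transit and non-transit orbits

**Governing equations.** With the mass matrix normalized to the identity, the motion near an equilibrium obeys

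$$\ddot q+(D+G)\dot q+(K+P)q=0,\qquad q\in\mathbb R^N. \tag{1}$$

The damping $D$ and stiffness $K$ are symmetric. The gyroscopic matrix $G$ and circulatory matrix $P$ are skew. We assume that $K$ is invertible with exactly one negative eigenvalue. With $v=\dot q$, the energy is

$$H_2=\tfrac12|v|^2+\tfrac12q^TKq .$$

We call the system *passive* if $P=0$ and $D\ge0$.

We assume that (1) has exactly one eigenvalue $\lambda$ in the open right half-plane, counted with multiplicity. For a passive system this is automatic. Indeed, $\dot H_2=-v^TDv\le0$, so $H_2\le0$ on the unstable subspace. Since $H_2$ has $2N-1$ positive squares, that subspace has dimension at most one. It is nonzero because $\det(\mu^2I+\mu(D+G)+K)$ is negative at $\mu=0$ and positive for large $\mu$.

**The unstable coordinate.** Choose a real unit vector $w$ with

$$w^T\left[\lambda^2I+\lambda(D+G)+K+P\right]=0, \tag{2}$$

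and set

$$a=-\lambda^{-1}(K-P)w,\qquad \ell=w\cdot v+a\cdot q .$$

By (2), $a^T=w^T(\lambda I+D+G)$, and differentiation gives $\dot\ell=\lambda\ell$. Orbits with $\ell>0$ and $\ell<0$ therefore leave in opposite directions along the unstable eigenvector. The hyperplane $\ker\ell$ is the center-stable subspace, and the boundary at energy $h>0$ is

$$\partial\mathcal T_h=\{\ell=0,\ H_2=h\}.$$

Its shape is governed by the number

$$\delta=\frac{w^TDw}{\lambda}-\frac{(Pw)^TK^{-1}(Pw)}{\lambda^2}. \tag{3}$$

**Theorem 1.** *The boundary $\partial\mathcal T_h$ of (1) is an ellipsoid $S^{2N-2}$ if $\delta>0$, a cylinder $S^{2N-3}\times\mathbb R$ if $\delta=0$, and a hyperboloid of one sheet if $\delta<0$.*

*For a passive system $\delta\ge0$, with equality exactly when $Dw=0$. In that case the axis of the cylinder is spanned by $e=(w,-\lambda w)$, an eigenvector with eigenvalue $-\lambda$.*

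*Proof.* Multiplying (2) by $w$ gives $w^TKw=-\lambda^2-\lambda w^TDw$. Also $(K+P)K^{-1}(K-P)=K+P^TK^{-1}P$. Hence

$$a^TK^{-1}a=-1-\delta. \tag{4}$$

On $\ker\ell$ we have $v=v_\perp-(a\cdot q)w$ with $v_\perp\perp w$, so

$$2H_2=|v_\perp|^2+q^T(K+aa^T)q .$$

The matrix $K+aa^T\ge K$ has at least $N-1$ positive eigenvalues. By (4), its determinant is

$$\det K\,(1+a^TK^{-1}a)=\delta\,|\det K|.$$

The remaining eigenvalue thus has the sign of $\delta$, which gives the three cases.

In the passive case $\delta=w^TDw/\lambda\ge0$, and this vanishes exactly when $Dw=0$. Transposing (2) then gives $[\lambda^2I-\lambda(D+G)+K]w=0$. So $e$ is an eigenvector with eigenvalue $-\lambda$, and it lies in $\ker\ell$. Since $2H_2(e)=\lambda^2+w^TKw=0$, it spans the null line of $H_2$ on $\ker\ell$. ∎

The same transposition shows that a passive system has $\delta=0$ exactly when $D$ annihilates the decaying mode of the undamped system. A single dashpot acting on that mode closes the tube, even if other modes stay undamped.

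### 2.2. Ellipse of transition and cone of velocity

At a position $q$ the speed is $|v|=\sqrt{2h-q^TKq}$. Both signs of $\ell$ occur there exactly when

$$q^T(K+aa^T)q<2h .$$

At such a position, the velocities with $\ell>0$ fill a circular cone about $w$, whose half-angle satisfies $\cos\theta=-a\cdot q/|v|$. These are closed forms for the ellipse of transition and the wedge or cone of velocity of [1,3]. They include the coupled cases treated semi-analytically in [1].

**Size of the transition region.** Consider a passive system with $\delta>0$. Put $\xi=a\cdot q/\sqrt{1+\delta}$ and $v_1=w\cdot v$. By (4), $K$ is positive definite on the plane $a\cdot q=0$, and there are linear coordinates in which

$$2H_2=v_1^2-\xi^2+|\eta|^2,\qquad \eta\in\mathbb R^{2N-2},\qquad dq\,dv=|\det K|^{-1/2}\,d\xi\,dv_1\,d\eta .$$

On the unstable eigenvector $H_2\le0$, so $|v_1|\le|\xi|$, and $\xi$ has the sign of $\ell$. Taking $\xi=0$ as the divide, the two halves of the transition region are therefore

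$$\mathcal T_{h\pm}=\{H_2=h,\ \pm\xi<0<\pm\ell\}.$$

On $\mathcal T_{h+}$ write $v_1=\sqrt{2\varepsilon}\cosh\vartheta$ and $\xi=-\sqrt{2\varepsilon}\sinh\vartheta$. The area element is $d\varepsilon\,d\vartheta$, and the region is $0<\sinh\vartheta<\delta^{-1/2}$ with $|\eta|^2<2h$. Its Liouville measure (phase volume per unit energy) is thus

$$|\mathcal T_{h\pm}|=\frac{(2\pi h)^{N-1}}{(N-1)!\,\sqrt{|\det K|}}\ \operatorname{arsinh}\frac1{\sqrt\delta}.$$

## 3. Transition region for the nonlinear system

### 3.1. Boundary of transit and non-transit orbits

**Governing equations.** Let the configuration space be a smooth $N$-dimensional manifold, with the Riemannian metric given by the kinetic energy. Let the potential $V$ be $C^2$ and the force $F(q,v)$ be $C^1$. The motion obeys

$$\nabla_{\dot q}\dot q=-\operatorname{grad}V+F(q,\dot q). \tag{5}$$

The force $F$ contains both the damping and the gyroscopic terms. The energy $H=\frac12|v|^2+V$ satisfies $\dot H=-\mathcal D$, where $\mathcal D=-\langle F,v\rangle$. We write $\phi_t$ for the flow and make three assumptions.

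- **(A1)** $\mathcal D\ge0$, and $H$ decreases strictly along every nonconstant solution.
- **(A2)** A forward or backward half-orbit on which $H$ is bounded lies in a compact set.
- **(A3)** The point $q_0$ is a nondegenerate index-1 critical point of $V$, with $V(q_0)=0$.

Assumption (A1) holds if $\mathcal D>0$ for $v\ne0$. It also allows partial damping, provided that no motion avoids it for an interval of time. Assumption (A2) holds if the sublevel sets of $V$ are compact.

Since $\mathcal D\ge0$, we have $F(q,0)=0$. So the equilibria are the critical points of $V$ at rest, and the linearization at $z_0=(q_0,0)$ is a passive system (1). The energy is constant on the limit set of a relatively compact half-orbit. By (A1), such a limit set consists of equilibria.

**The two sides of the saddle.** An orbit that reaches $H<0$ stays over one component $\Omega$ of $\{V<0\}$ from then on. Let $B(\Omega)$ be the set of initial conditions for which this happens over $\Omega$. These sets are open and disjoint. Near $q_0$ the set $\{V<0\}$ has two pieces. They lie in components $\Omega_+$ and $\Omega_-$, which may coincide.

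Let $W^s$ be the set of initial conditions whose orbits converge to $z_0$. As in [1,2], put

$$\partial\mathcal T_h=W^s\cap\{H=h\}.$$

By (A1), $H>0$ on $W^s\setminus\{z_0\}$. Define the **breakup energy** $h^*$ as the infimum of the energies of equilibria that are backward limit points of nonconstant orbits in $W^s$. If there are none, set $h^*=\infty$.

**Theorem 2.** *Under (A1)–(A3), $W^s$ is an embedded $C^1$ hypersurface, and $h^*$ is either a positive critical value of $V$ or $\infty$. Moreover:*

1. *For $0<h<h^*$, the set $\partial\mathcal T_h$ is homeomorphic to $S^{2N-2}$. It is a $C^1$ submanifold near each of its points where $\mathcal D>0$.*
2. *For $h\ge h^*$, it is homeomorphic to $S^{2N-2}\setminus C_h$, where $C_h$ is compact and nonempty. In particular, it is not a sphere. The points of $C_h$ correspond to the orbits that descend to $z_0$ from equilibria of energy at most $h$.*
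3. *For every $h>0$, each point of $\partial\mathcal T_h$ is a limit of points of energy $h$ in $B(\Omega_+)$, and also of such points in $B(\Omega_-)$.*
4. *Suppose that all equilibria with energy in $[0,h]$ are nondegenerate index-1 saddles of energy zero. Then every point of energy $h>0$ lies on one of their spheres or in one of the sets $B(\Omega)$.*

When $\Omega_+\neq\Omega_-$, parts 3 and 4 show that the spheres do separate the possible outcomes. The proof takes up the next two subsections.

### 3.2. The flow in the equilibrium region

Let $E^u$, $E^c$ and $E^s$ be the unstable, center and stable subspaces at $z_0$. We use the following invariant manifold theorem [18,19]: at an equilibrium of a $C^1$ vector field, there are locally invariant $C^1$ manifolds tangent to $E^c\oplus E^s$, to $E^c$, and to $E^s$.

We also need an elementary estimate. Consider

$$\dot x=A_1x+f_1(x,y),\qquad \dot y=A_2y+f_2(x,y),$$

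where the $C^1$ functions $f_i$ vanish at the origin together with their derivatives. Let $y=g(x)$ be a locally invariant $C^1$ graph through the origin. Subtracting the invariance equation shows that the deviation $\sigma=y-g(x)$ satisfies

$$\dot\sigma=A_2\sigma+[f_2(x,y)-f_2(x,g)]-Dg\,[f_1(x,y)-f_1(x,g)]=A_2\sigma+o(1)|\sigma|, \tag{6}$$

where $o(1)\to0$ at the origin.

When $\delta=0$, the energy is degenerate on the center-stable manifold, and the Morse lemma does not apply to it. We repair this by adding a term that measures the distance from the center manifold.

**Lemma.** *There is a closed $C^1$ disc $\Delta\subset W^s$ of dimension $2N-1$, tangent to $\ker\ell$ at its center $z_0$, with the following properties.*

*(a) Every nonconstant orbit in $W^s$ meets the sphere $\Sigma=\partial\Delta$ exactly once, and then stays in $\Delta$.*

*(b) Near $z_0$, the points on one side of $\Delta$ belong to $B(\Omega_+)$, and those on the other side belong to $B(\Omega_-)$.*

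*Proof.* Write a center-stable manifold $W$ as a graph over $x\in E^c\oplus E^s=\ker\ell$. Let $\chi\in\mathbb R$ be the deviation from it. By (6),

$$\dot\chi=(\lambda+o(1))\chi. \tag{7}$$

Hence every orbit converging to $z_0$ eventually lies in $W$.

In the coordinate $x$, the vector field on $W$ is $C^1$. Take a center manifold for it, and let $\sigma\in E^s$ be the deviation from that manifold. Choose a positive definite quadratic form $\Pi$ on $E^s$ whose derivative along the linear flow is $-|\sigma|^2$. By (6), $\Pi(\sigma)$ is non-increasing near $z_0$. Therefore

$$\mathcal L=H+\Pi(\sigma)$$

decreases strictly along nonconstant orbits in $W$ near $z_0$.

The quadratic part of $\mathcal L$ is $\mathcal L_2(x)=H_2(x)+\Pi(x_s)$, where $x_s$ is the $E^s$ component of $x$. By Theorem 1, $H_2\ge0$ on $\ker\ell$, and its only possible null direction $e$ lies in $E^s$. So $\mathcal L_2$ is positive definite. Both graphs are $C^1$ and tangent to their subspaces, which gives

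$$d\mathcal L(x)\,x=2\mathcal L_2(x)+o(|x|^2).$$

Thus $\mathcal L$ increases along rays near the origin. For small $\rho>0$, the set $\Delta=\{\mathcal L\le\rho\}$ is a star-shaped $C^1$ disc. It is forward invariant and contains no equilibrium other than $z_0$. Hence $\Delta\subset W^s$.

A nonconstant orbit in $W^s$ eventually enters $\Delta$. Followed backward, it must leave through $\Sigma$. Otherwise it would tend to $z_0$ in both time directions, contrary to (A1). It meets $\Sigma$ only once because $\mathcal L$ decreases strictly. This proves (a).

For (b), take a small compact neighborhood $\mathcal R$ of $z_0$. We may assume that it contains no other equilibrium, that $W\cap\mathcal R\subset\Delta$, and that $\dot\chi/\chi>\lambda/2$ on $\mathcal R\setminus W$. By the Morse lemma, we may also assume that $\mathcal R\cap\{H<0\}$ has two components, lying over $\Omega_\pm$.

The function $\chi$ does not vanish on these components, since $H\ge0$ on $\Delta$. If $u^TKu<0$, then $\ell(u,0)\ne0$, because $H_2\ge0$ on $\ker\ell$. So $\chi$ has opposite signs at the points $\pm\epsilon(u,0)$ for small $\epsilon$, and hence on the two components. Choose its sign so that $\chi>0$ over $\Omega_+$.

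Now let $z_n\to z_0$ with $\chi(z_n)>0$. By (7), the orbit of $z_n$ reaches $\partial\mathcal R$ at a first point $y_n$, where $\chi>0$. The exit times tend to infinity. Along a subsequence $y_n\to y\in\partial\mathcal R$, and

$$H(y)<H(\phi_{-1}y)\le\lim H(z_n)=0 .$$

For large $n$ in the subsequence, $y_n$ thus has $H<0$ and $\chi>0$, so $z_n\in B(\Omega_+)$. Since the sequence was arbitrary, all points near $z_0$ with $\chi>0$ lie in $B(\Omega_+)$. The other side is treated in the same way. ∎

### 3.3. Transition sphere and its breakup

*Proof of Theorem 2.* Let $h_0=\min_\Sigma H>0$. A point of $W^s$ outside $\Delta$ meets $\Sigma$ later, so its energy exceeds $h_0$. Hence

$$W^s\cap\{H<h_0\}=\Delta\cap\{H<h_0\}.$$

The flow carries a neighborhood of any point of $W^s$ diffeomorphically into $\{H<h_0\}$. This shows that $W^s$ is an embedded $C^1$ hypersurface.

Consider the map $(t,x)\mapsto\phi_tx$, for $x\in\Sigma$ and $t$ in the interval of existence. By the lemma, it is a continuous bijection onto $W^s\setminus\{z_0\}$. By invariance of domain, it is a homeomorphism.

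For $x\in\Sigma$, put

$$H_-(x)=\sup_tH(\phi_tx)\in(h_0,\infty].$$

This function is lower semicontinuous, so it attains its minimum on $\Sigma$. If $H_-(x)$ is finite, (A2) shows that the backward limit set of $x$ is nonempty. It consists of equilibria of energy $H_-(x)$. Conversely, any backward limit point of $x$ has that energy. Therefore $h^*=\min_\Sigma H_-$. The set

$$C_h=\{x\in\Sigma:H_-(x)\le h\}$$

is compact, and it is nonempty exactly when $h\ge h^*$.

Along the orbit of $x$, the energy decreases strictly from $H_-(x)$ to $0$. It takes the value $h$ if and only if $x\notin C_h$, and then at a unique time $\tau_h(x)$. Strict monotonicity makes $\tau_h$ continuous. So $\partial\mathcal T_h$ is the homeomorphic image of the graph of $\tau_h$ over $\Sigma\setminus C_h$.

Where $\mathcal D>0$, the vector field is tangent to $W^s$ and transverse to the energy surface, so the intersection is $C^1$. A proper open subset of $S^{2N-2}$ is empty or noncompact. This proves parts 1 and 2.

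Let $z\in\partial\mathcal T_h$. Transporting part (b) of the lemma backward shows that $z$ is a limit of points of each set $B(\Omega_\pm)$. For any small $\epsilon>0$ we have $H(\phi_{-\epsilon}z)>h>H(\phi_\epsilon z)$. Orbits starting close enough to $z$ therefore have energy $h$ at some time in $(-\epsilon,\epsilon)$. This proves part 3.

Finally, a forward orbit in none of the sets $B(\Omega)$ has $0\le H\le h$. By (A2), its limit set is a nonempty connected set of equilibria with energy in $[0,h]$. Under the hypothesis of part 4 these are isolated saddles, so the orbit converges to one of them. Each of them has $h^*>h$. ∎

### 3.4. Bounds on the breakup energy

The definition of $h^*$ involves connecting orbits, which are hard to find. Two quantities that depend only on $V$ enclose it.

Let $h_1$ be the infimum of the values $V(p)>0$ over the critical points $p$ that lie in the closure of the component of $\{V<V(p)\}$ containing $q_0$.

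A *saddle loop* is a closed curve in $\{V\le0\}$ that passes through $q_0$ exactly once, is $C^1$ near that passage, and has a tangent $u$ there with $u^TKu<0$. Let $h_2$ be the infimum of the $h>0$ for which some saddle loop is contractible in $\{V\le h\}$. In both definitions, the infimum of the empty set is $\infty$.

**Theorem 3.** *For every force satisfying (A1) and (A2),*

$$h_1\le h^*\le h_2 .$$

*If $V$ has compact sublevel sets and $h_1$ is attained at a nondegenerate critical point, then $h^*=h_1$ for some such force.*

*Proof.* If $h^*<\infty$, some orbit in $W^s$ has a backward limit point $(p,0)$ with $V(p)=h^*$. Along it $V\le H<h^*$. It therefore stays over the component of $\{V<h^*\}$ containing $q_0$, and $p$ lies in the closure of that component. Hence $h_1\le h^*$.

Suppose that a saddle loop is contractible in $\{V\le h\}$ with $h<h^*$. Choose $h'\in(h,h^*)$. The function $\tau_{h'}$ is continuous on all of $\Sigma$, so $W^s\cap\{H\le h'\}$ is compact. Thus $W^s\cap\{H<h'\}$ is a hypersurface without boundary that is closed in the manifold $\{H<h'\}$.

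Lift the loop to phase space with zero velocity. The lift has $H\le0$, so it meets $W^s$ only at $z_0$. The crossing is transverse because $\ell(u,0)\ne0$. Its intersection number with the hypersurface is therefore $1$ modulo $2$. But the lift is contractible in $\{H<h'\}$, so this number must be $0$. The contradiction proves $h^*\le h_2$.

A force with $h^*=h_1$ is constructed in Appendix A.1. ∎

In particular, on a simply connected configuration space, the sphere of a saddle that has a saddle loop always breaks at a finite energy. No choice of damping or gyroscopic force can prevent this.

### 3.5. Damping with no linear part

Suppose that, as $(q,v)\to z_0$,

$$\mathcal D(q,v)=\mathcal D_0(v)+o(|v|^{m+1}),\qquad m>1, \tag{8}$$

where $\mathcal D_0$ is continuous, positively homogeneous of degree $m+1$, and positive for $v\neq0$. Quadratic drag has $m=2$.

Here $D=0$. The linearized boundary is a tube with axis $e$ and width of order $h^{1/2}$, whereas the true boundary is a sphere. The next result locates its ends.

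**Theorem 4.** *Assume (A1)–(A3) and (8), and use coordinates centered at $z_0$. As $h\to0$, the set $h^{-1/(m+1)}\,\partial\mathcal T_h$ converges in the Hausdorff metric to the segment*

$$\{se:-s_-\le s\le s_+\},\qquad s_\pm=\left(\frac{m+1}{\lambda^m\,\mathcal D_0(\mp w)}\right)^{1/(m+1)} .$$

*Proof.* The linear flow conserves $H_2$, so $H_2$ vanishes on $E^s$. By Theorem 1, $E^s=\mathbb Re$. On the invariant curve tangent to $E^s$ we have $z=se+o(s)$, $\dot s=-(\lambda+o(1))s$ and $v=-\lambda sw+o(s)$. Hence

$$H(z)=\int_0^\infty\mathcal D\,dt=(1+o(1))\,(|s|/s_\pm)^{m+1}\qquad\text{for }\pm s>0 .$$

Both endpoints of the segment are therefore limits of points of the rescaled boundary.

Now take any $z_n\in\partial\mathcal T_{h_n}$ with $h_n\to0$. For large $n$ these points lie in $\Delta$, and $r_n=|z_n|\to0$. Along a subsequence, $z_n/r_n\to\bar z\in\ker\ell$.

If $H_2(\bar z)>0$, then $r_n=O(h_n^{1/2})$, and the rescaled points tend to $0$.

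Otherwise $\bar z=\bar se$, and $\phi_tz_n/r_n\to\bar se^{-\lambda t}e$ uniformly on bounded time intervals. We have $h_n\ge\int_0^T\mathcal D(\phi_tz_n)\,dt$ for every $T$. Letting $n\to\infty$ and then $T\to\infty$ gives

$$\liminf\ h_n/r_n^{m+1}\ge(|\bar s|/s_\pm)^{m+1},$$

where $\pm$ is the sign of $\bar s$.

In both cases the rescaled points stay bounded and accumulate only on the segment. Since $\partial\mathcal T_h$ is connected and approaches both endpoints, it approaches the whole segment. ∎

## 4. Example systems

### 4.1. Rotating systems with external damping

**Governing equations.** Consider a planar system in a frame rotating at rate $\omega>0$, with drag proportional to the inertial velocity. This is the external damping of [1]. Its linearization is (1) with

$$D=cI,\qquad G=2\omega J,\qquad P=c\omega J,$$

where $J$ is the rotation by $\pi/2$. Put $\kappa=-\det K>0$ and $\beta=\operatorname{tr}K+4\omega^2$. In terms of $s=\mu^2+c\mu$, the characteristic equation for the eigenvalues $\mu$ is

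$$s^2+\beta s=\kappa-c^2\omega^2. \tag{9}$$

For $0<c<c_0=\sqrt\kappa/\omega$, this has one positive and one negative root. The equilibrium is then hyperbolic, with a three-dimensional stable manifold.

**Ellipsoid or hyperboloid.** We have $J^TK^{-1}J=-K/\kappa$ and $w^TKw=-\lambda(\lambda+c)$. So (3) gives

$$\delta=\frac{c}{\lambda\kappa}\left[\kappa-c\omega^2(\lambda+c)\right].$$

Thus $\delta>0$ exactly when $\lambda<(\kappa-c^2\omega^2)/(c\omega^2)$. Equivalently, the positive root of (9) is less than

$$\bar s=\frac{\kappa(\kappa-c^2\omega^2)}{c^2\omega^4}.$$

Substituting $\bar s$ into (9) shows that $\delta$ has the sign of

$$\Xi=\frac{\kappa^2}{c^2\omega^4}-\frac{\kappa}{\omega^2}+\beta-\frac{c^2\omega^4}{\kappa}.$$

Small drag always gives an ellipsoid. If $K$ does not depend on $c$, then $\Xi$ decreases from $+\infty$ to $\beta-\omega^2$ on $(0,c_0)$. A hyperboloid then occurs if and only if $\beta<\omega^2$, and it occurs for $c_*<c<c_0$, where

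$$c_*^2=\frac{\kappa}{2\omega^4}\left(\sqrt{b^2+4\kappa}-b\right),\qquad b=\frac{\kappa}{\omega^2}-\beta .$$

**Ball on a rotating surface.** In the notation of [1], $K=-\operatorname{diag}(c_x+\omega^2,\ c_y+\omega^2)$. The condition $\beta<\omega^2$ becomes $\omega^2<c_x+c_y$. The surface used there has $c_x=\frac32|c_y|$ and $c_y<0$. A hyperboloid range therefore exists whenever $0<\omega^2<\frac12|c_y|$.

**The restricted three-body problem.** Here $\omega=1$, and $\Xi$ is evaluated with $K$ taken at the displaced equilibrium. For equal primaries, $L_1$ stays at the barycenter and $K=\operatorname{diag}(-17,7)$. The boundary is a hyperboloid for

$$\tfrac{119}{2}\left(\sqrt{16101}-125\right)<c^2<119 .$$

A damped saddle with a three-dimensional stable manifold thus need not have a transition ellipsoid.

### 4.2. Snap-through buckling of a shallow arch

**Governing equations.** Take the arch model of [1,4] with simple supports and no imperfection, and retain $N$ sine modes. After rescaling the amplitudes, the potential is

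$$V=-\tfrac12\sum_{j=1}^N\alpha_jx_j^2+\tfrac k4|x|^4,\qquad \alpha_j=N_T-EI\Big(\frac{j\pi}{L}\Big)^2,\qquad k=\frac{EA}{2L}.$$

Here $N_T$ is the axial load, $L$ is the length, and $EI$ and $EA$ are the stiffnesses. Assume $\alpha_2>0$. Put $\alpha_3^+=\max(\alpha_3,0)$ if $N\ge3$, and $\alpha_3^+=0$ if $N=2$.

The critical points are the origin and the pure modes $x_j=\pm\sqrt{\alpha_j/k}$ with $\alpha_j>0$. The latter have index $j-1$ and energy $-\alpha_j^2/4k$. The first mode gives the two wells, and the second gives the two saddles. We measure $h$ from the saddle energy.

**Breakup energy.** For either saddle and every force satisfying (A1),

$$h^*=\frac{\alpha_2^2-(\alpha_3^+)^2}{4k}. \tag{10}$$

The right side is the distance to the next critical value, so it is at most $h_1$.

For the upper bound, let $\theta$ be a unit vector and put $\alpha(\theta)=\sum\alpha_j\theta_j^2$. At the point $x=\sqrt{\alpha(\theta)/k}\,\theta$ we have $V=-\alpha(\theta)^2/4k$. As $\theta$ runs around the unit circle of the first two modes, these points form a saddle loop.

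If $\alpha_3^+=0$, the loop contracts radially within $V\le0$. Otherwise it contracts over a hemisphere of the first three modes, within $V\le-\alpha_3^2/4k$. So $h_2$ is at most the right side of (10), and Theorem 3 proves the formula.

Below the saddle energy the plane $x_1=0$ is inaccessible, so the two sides of each saddle are different wells. For $0<h<h^*$, the boundary between the two buckled states is therefore exactly two disjoint spheres $S^{2N-2}$. Both are punctured at $h=h^*$, whatever the damping. When $\alpha_3>0$, a two-mode model overestimates this energy.

### 4.3. Ship motion

**Governing equations.** The scaled roll-pitch model of [1,5] has constant masses and the potential

$$V=\tfrac12X^2+Y^2-X^2Y-\tfrac14=\left(Y-\tfrac12\right)\left(Y+\tfrac12-X^2\right).$$

We allow linear and quadratic damping in each coordinate:

$$F_i=-(b_i+c_i|v_i|)v_i,\qquad b_i,c_i\ge0,\quad b_i+c_i>0 .$$

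Then (A1) holds. The potential is unbounded below, but (A2) still holds, as shown in Appendix A.2.

**Capsize boundary.** The set $\{V<0\}$ consists of the upright well and two capsize regions. The saddles $(\pm1,\frac12)$ have energy zero, and each joins the well to one capsize region. There is no positive critical value, so $h^*=\infty$.

By Theorem 2, at every energy $h>0$ the boundary of the set of safe initial conditions is exactly two disjoint 2-spheres. No restriction on the size or ratio of the damping coefficients is needed. With purely quadratic damping, Theorem 4 shows that each sphere has length of order $h^{1/3}$ as $h\to0$.

## 5. Conclusions and future work

We have determined the transition boundary of a damped index-1 saddle in any number of degrees of freedom. For the linearized system, the sign of $\delta$ selects an ellipsoid, a cylinder or a hyperboloid. For the nonlinear system with strictly decreasing energy, the boundary is a sphere exactly up to the lowest energy from which an equilibrium connects to the saddle. The potential alone gives bounds on that energy, and they coincide for the arch and the ship.

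Some cases remain open. The global theorem requires decreasing energy, so it does not cover external damping. Collisions violate (A2), so the three-body problem has been treated only through its linearization. The sphere is topological in general, and we have not claimed smoothness at points where the dissipation rate vanishes. Natural next steps are to regularize collisions and to count the punctures above $h^*$ in the limit of weak damping.

## Appendix A. Further details

### A.1. A force attaining the lower bound

Let $p$ be the nondegenerate critical point that attains $h_1$. Let $\Omega$ be the component of $\{V<h_1\}$ containing $q_0$. Since $p\in\overline\Omega$, the index of $p$ is at least one.

Start with the force $F=-v$. The equilibrium $(p,0)$ is then hyperbolic. Its unstable space is spanned by vectors $(u,\mu u)$, where $\mu>0$ and $u$ is an eigenvector of the Hessian with negative eigenvalue. Hence there is a solution $q_1(t)$, $t\le0$, that lies in $\Omega$, has nonzero velocity, and tends to $p$ as $t\to-\infty$. Take also a solution $q_2(t)$, $t\ge0$, that converges to $z_0$, has energy below $h_1$, and satisfies $\dot q_2(0)\ne0$.

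Extend the arc $q_1$ to a regular $C^3$ curve in $\Omega$ that ends along a short initial piece of $q_2$. Parametrize it by arclength $s$. On the added compact piece, $V$ is bounded away from $h_1$. The energy of $q_1$, on the other hand, tends to $h_1$ near $p$.

We can therefore choose a $C^2$ function $\mathcal E(s)>V$ with $\mathcal E'<0$ that equals the energy of $q_1$ near $p$ and that of $q_2$ near the other end. To do so, depart from the energy of $q_1$ close to $p$, let $\mathcal E$ decrease very slowly, and lower it to the energy of $q_2$ on the final piece.

Traverse the curve with speed $\sqrt{2(\mathcal E-V)}$ and continue along $q_2$. The resulting curve is embedded in phase space, since its energy decreases strictly. It solves (5) for a force that differs from $-v$ only on a compact subarc, where the power $\langle F,v\rangle$ is negative.

Extend this difference to a thin neighborhood of the subarc and cut it off. The power stays negative there, by continuity and because the condition $\langle F,v\rangle<0$ is convex in $F$. The new force is $C^1$, has $\mathcal D>0$ for $v\ne0$, and connects $p$ to $z_0$. Hence $h^*\le h_1$, and equality follows from the lower bound.

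### A.2. Compactness for the ship

On a half-orbit with bounded energy,

$$\int\sum_i\left(b_i|v_i|^2+c_i|v_i|^3\right)dt<\infty .$$

By Hölder's inequality, $q$ is bounded on bounded time intervals. The energy bound then controls $v$, so the solution exists on the whole half-line. For unit intervals $I$ receding to infinity, the same inequality gives $\int_I|v|\,dt\to0$ and $\int_I|F|\,dt\to0$. In particular, the variation of $q$ on $I$ tends to zero.

Let $\psi\ge0$ be a translate of a fixed smooth bump function of integral one, supported in $I$. Multiply the equations of motion by $\psi$ and integrate the acceleration by parts. This gives

$$\int_I\psi\,X(1-2Y)\,dt\to0,\qquad \int_I\psi\,(2Y-X^2)\,dt\to0 .$$

If $X$ were unbounded, then $|X|\to\infty$ uniformly on some sequence of such intervals. The second limit would force $Y\to\infty$ on them. Then $X(1-2Y)$ would have constant sign and diverging modulus, contradicting the first limit.

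So $X$ is bounded. The second limit then bounds $Y$, and the energy bounds $v$. This proves (A2).

## References

[1] J. Zhong, S. D. Ross, Geometry of escape and transition dynamics in the presence of dissipative and gyroscopic forces in two degree of freedom systems, Commun. Nonlinear Sci. Numer. Simul. 82 (2020) 105033; arXiv:1907.10728.

[2] J. Zhong, S. D. Ross, Global invariant manifolds delineating transition and escape dynamics in dissipative systems, arXiv:2010.11095.

[3] J. Zhong, S. D. Ross, Transition criteria and phase space structures in a three degree of freedom system with dissipation, arXiv:2106.01339.

[4] J. Zhong, L. N. Virgin, S. D. Ross, A tube dynamics perspective governing stability transitions: an example based on snap-through buckling, Int. J. Mech. Sci. 149 (2018) 413–428.

[5] S. Naik, S. D. Ross, Geometry of escaping dynamics in nonlinear ship motion, Commun. Nonlinear Sci. Numer. Simul. 47 (2017) 48–70.

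[6] W. S. Koon, M. W. Lo, J. E. Marsden, S. D. Ross, Heteroclinic connections between periodic orbits and resonance transitions in celestial mechanics, Chaos 10 (2000) 427–469.

[7] S. Wiggins, L. Wiesenfeld, C. Jaffé, T. Uzer, Impenetrable barriers in phase-space, Phys. Rev. Lett. 86 (2001) 5478–5481.

[8] C. C. Conley, Low energy transit orbits in the restricted three-body problem, SIAM J. Appl. Math. 16 (1968) 732–746.

[9] M. L. Bujorianu, R. S. MacKay, T. Grafke, S. Naik, E. Boulougouris, A new stochastic framework for ship capsizing, arXiv:2105.05965.

[10] A. McSweeney-Davis, R. S. MacKay, S. Naik, Escape from a potential well under forcing and damping with application to ship capsize, arXiv:2311.00065.

[11] A. Genda, A. Fidlin, O. V. Gendelman, Basins of attraction and escape in pendulum-type potentials with quadratic air drag, Z. Angew. Math. Mech. (2026).

[12] J. S. Langer, Statistical theory of the decay of metastable states, Ann. Phys. 54 (1969) 258–275.

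[13] R. Krechetnikov, J. E. Marsden, Dissipation-induced instabilities in finite dimensions, Rev. Mod. Phys. 79 (2007) 519–553.

[14] J. Milnor, Lectures on the h-Cobordism Theorem, Princeton University Press, 1965.

[15] F. W. Wilson, The structure of the level surfaces of a Lyapunov function, J. Differential Equations 3 (1967) 323–329.

[16] H.-D. Chiang, M. W. Hirsch, F. F. Wu, Stability regions of nonlinear autonomous dynamical systems, IEEE Trans. Automat. Control 33 (1988) 16–27.

[17] I. Kupka, W. M. Oliva, Dissipative mechanical systems, Resenhas IME-USP 1 (1993) 69–115.

[18] M. W. Hirsch, C. C. Pugh, M. Shub, Invariant Manifolds, Lecture Notes in Mathematics 583, Springer, 1977.

[19] A. Vanderbauwhede, Centre manifolds, normal forms and elementary bifurcations, Dynamics Reported 2 (1989) 89–169.
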